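# Entropic bounds on the boundary spectrum of measurement-induced transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A conformally invariant measurement-induced phase transition (MIPT) is characterized by an effective central charge $c_{\rm eff}$ and by boundary scaling dimensions, which have so far been computed one model at a time. We show that these numbers constrain each other. We treat boundary conditions as quantum channels and glue strips of the circuit by teleportation. This gives exact inequalities between transfer matrix free energies, valid at every size and measurement rate for a class of circuits that includes Haar and Clifford circuits. At a conformal critical point they imply $0\le c_{\rm eff}\le 16\,h_{a|b}$, where $h_{a|b}$ is the entanglement scaling dimension. They also imply that $h_{a|b}$ is the largest leading dimension between two such boundary conditions, and that the dissipator dimension obeys $0\le h_{f|a}\le h_{a|b}/2$. The measurement-only Ising model attains the last bound.

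## I. Introduction

Monitored quantum circuits undergo transitions between volume-law and area-law entangled trajectories [1]. In 1+1 dimensions, replica mappings [2] and numerical studies [3] indicate that the critical points are non-unitary conformal field theories (CFTs). Two different numbers then take over the roles of the central charge. The Casimir term in the Shannon entropy of the measurement record defines $c_{\rm eff}$ [4]. The entanglement of an interval, $S\simeq 2h_{a|b}\ln \ell$, defines the dimension $h_{a|b}$ of a boundary condition changing (BCC) operator. The latter is often quoted as $c_{\rm ent}=6h_{a|b}$.

Kumar *et al.* [5] introduced a boundary transfer matrix from which both numbers can be extracted, along with the dimension $h_{f|a}$ between a free and a dissipative boundary. They obtained numerical values for Clifford and Haar circuits, except for $h_{a|b}$ in the Haar case. For the measurement-only Ising model (MOIM) they obtained analytic values, using counting identities found by inspection. They left open how to organize further boundary conditions and how to interpret them in terms of quantum information.

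Few general statements about these data are known. Patil and Ludwig [6] showed that $c_{\rm eff}$ decreases along measurement-induced renormalization group flows in classical inference problems, which implies its positivity at Nishimori points. Studies of other monitored critical points confirm that $c_{\rm eff}\ne c_{\rm ent}$ [7,8]. To our knowledge, no inequality between the two has been established.

Here we derive

$$0\le c_{\rm eff}\le 16\,h_{a|b}=\tfrac83\,c_{\rm ent}, \tag{1}$$

together with

$$0\le h_{f|a}\le \tfrac12 h_{a|b},\qquad h_{\alpha|\beta}\le h_{a|b}, \tag{2}$$

where $\alpha$ and $\beta$ are conformal boundary conditions implemented by quantum channels at the edges. The underlying lattice inequalities are proved without replicas or scaling assumptions. To pass to exponents we assume the finite-size scaling forms by which Refs. [4,5] define them. We do not prove conformal invariance.

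Our use of strong subadditivity to constrain universal data follows the example of Casini and Huerta [9]. Negari *et al.* [10] used the Holevo bound to compare a conditional mutual information with measurement-induced entanglement (MIE). The main new step is to realize periodic boundary conditions as a measurement on two strips, which brings the bulk quantity $c_{\rm eff}$ under that bound.

Section II sets up the boundary conditions and proves the lattice inequalities. Section III derives Eqs. (1) and (2). Section IV treats the MOIM and related circuits, where some bounds become identities. Section V compares with Clifford and Haar data, and Sec. VI concludes.

## II. Boundary conditions as quantum channels

### A. Circuits and free energies

We consider brickwork circuits of qudits of dimension $d$. Each of the $t$ periods applies bricks to the odd bonds and then to the even bonds. A brick has an independent random label $u$, which specifies its gate and measurement locations. The distribution of $u$ may depend on the parity of the bond. The brick has Kraus operators $K_{u,m}$ with $\sum_m K_{u,m}^\dagger K_{u,m}=1$. The qudits start in $|0\rangle$ and are finally measured in the computational basis. All outcomes together form the record $M$.

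Except in Sec. III C, we assume *Pauli covariance*. This means that for each two-qudit Pauli operator $P$ there is a measure-preserving map $u\to u'$, and for each $u$ a bijection $m\to m'$ and a Pauli operator $P'$, such that

$$K_{u,m}P=P'K_{u',m'}\quad\text{up to a phase.} \tag{3}$$

The Haar, Clifford, dual Haar and dual Clifford ensembles are invariant under $U\to UP$, so they satisfy Eq. (3) with $P'=1$. Projective and symmetric weak measurements of qubit Pauli strings satisfy it with $u'=u$ and $P'=P$. All models of Ref. [5] are therefore covered.

To *cut* a wire, we store its outgoing qudit as an ancilla. We then feed the next brick with half of a fresh Bell pair, whose other half is stored as an incoming ancilla. To cut a site, we cut all its wires between successive bricks. A strip of width $L$ consists of the $L$ bonds between two cut sites. All widths and cut positions are taken even.

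This is the ancilla geometry of Refs. [3,5]. Given the labels and the record $\mathbf m$, which has Born probability $p_{\mathbf m}$, the left ancillas $A$ and the right ancillas $B$ are in a pure state $\psi_{\mathbf m}$.

An edge carries one pair of ancillas between each two successive bricks. We define a *boundary condition* to be a fixed channel, with finite-dimensional output, applied to each pair or to each block of pairs. For boundary conditions $\alpha$ on $A$ and $\beta$ on $B$, the free energy is the entropy of the record together with the channel outputs:

$$F_{\alpha|\beta}=\mathbb E_u\sum_{\mathbf m}p_{\mathbf m}\Big[-\ln p_{\mathbf m}+S\big((\alpha\otimes\beta)(\psi_{\mathbf m})\big)\Big]. \tag{4}$$

If $P'$ in Eq. (3) is not always $1$, we require the channels to be covariant too: a Pauli operator on the input must act as a unitary on the output. All explicit examples below have this property.

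We write $E_{\alpha|\beta}(L)=\lim_{t\to\infty}F_{\alpha|\beta}/t$, and $E_\circ(L)$ for the record entropy per period of a ring of $L$ sites. These limits exist (Appendix A). The few ancillas left over at the ends of an edge do not affect them.

Discarding the ancillas gives the depolarizing boundary $a$. Keeping them gives the entanglement boundary $b$. Since $\psi_{\mathbf m}$ is pure,

$$E_{b|b}=E_{a|a},\qquad E_{a|b}=E_{b|a}=E_{a|a}+s(L), \tag{5}$$

where $s(L)$ is the average MIE between $A$ and $B$ per period.

### B. Gluing strips

Consider $n$ pairs, each made of an outgoing ancilla and an incoming ancilla attached to a later brick. Measure each pair in the Bell basis and add the outcomes to the record. We claim that

$$F_{\text{Bell measured}}=F_{\text{wires joined}}+2n\ln d. \tag{6}$$

*Proof.* By the teleportation identity [11], an outcome $\tau$ joins the two wire ends through the operator $P_\tau/d$, where $P_\tau$ is a Pauli operator. All joined wires run forward in time, so the network with these Pauli operators inserted is a normalized circuit. Each string of outcomes therefore has probability $d^{-2n}$, which gives the constant in Eq. (6).

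Now fix the outcomes and move the Pauli operators forward, brick by brick, using Eq. (3). The Pauli operator arriving at a brick depends only on the Bell outcomes and on earlier labels. The new labels $u'$ are thus again independent, with the original distributions. Records are relabeled bijectively. Each Pauli operator finally reaches either the last measurement, whose outcome it relabels, or an ancilla, where it acts unitarily on the channel output. None of these steps changes Eq. (4). ∎

We use Eq. (6) in two ways.

First, Bell measurements between the facing edges of two strips join them into one wider strip. We call the two facing edges a *seam* and denote this measurement by $g$.

Second, Bell measurements of the pairs along a single edge return each outgoing qudit to the next brick. This gives the open chain, that is, the free boundary $f$. Any single-site Pauli measurement that the open chain makes between two edge bricks is first applied to the outgoing ancilla. Thus $f$ is itself a measurement channel.

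Adding an independent random shift to each Bell outcome of $f$ inserts a Pauli noise channel on the edge wire. The proof of Eq. (6) is unchanged, because Pauli operators commute with Pauli channels. In particular, this produces the dephasing boundary, which we call $f_z$.

### C. Entropy inequalities

Write $\alpha\preceq\alpha'$ if $\alpha$ is $\alpha'$ followed by another channel. Then $a\preceq\alpha\preceq b$ for every $\alpha$, and $f_z\preceq f$. Whenever $\alpha\preceq\alpha'$ and $\beta\preceq\beta'$,

$$0\le E_{\alpha'|\beta}+E_{\alpha|\beta'}-E_{\alpha|\beta}-E_{\alpha'|\beta'}\le 2s(L). \tag{7}$$

*Proof.* Dilate the two additional channels to isometries. The output of $\alpha'$ becomes $RR'$, where $R$ is the output of $\alpha$. Likewise the output of $\beta'$ becomes $WW'$, where $W$ is the output of $\beta$. At fixed labels and finite $t$, the combination in Eq. (7) is

$$S(MRR'W)+S(MRWW')-S(MRW)-S(MRR'WW')=I(R':W'|MRW).$$

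This is nonnegative by strong subadditivity [12]. By the chain rule it is at most $I(RR':WW'|M)$. By data processing the latter is at most $I(A:B|M)$, which is twice the MIE. Average over labels and divide by $t$. ∎

The lower bound holds for any two registers of any state, even if $M$ contains quantum systems.

A special case is the rate of conditional mutual information between the two outputs,

$$I_{\alpha|\beta}\equiv E_{\alpha|a}+E_{a|\beta}-E_{a|a}-E_{\alpha|\beta}.$$

If $\alpha$ is a measurement, the Holevo bound [13] limits the mutual information in each $\psi_{\mathbf m}$ to the entropy of $B$. Hence

$$0\le I_{\alpha|\beta}\le s(L)\qquad(\alpha\text{ a measurement}). \tag{8}$$

Now cut a ring of $2L$ sites at two opposite sites. It falls into two independent strips, with edges $A_1,B_1$ and $A_2,B_2$. Given both records, the seams $A_1B_2$ and $B_1A_2$ share a pure state. Its entanglement is the sum of the two strip entanglements, so its average rate is $2s(L)$.

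Apply $g$ to both seams, with outcomes $\tau_1$ and $\tau_2$. By Eq. (6), the Shannon entropies per period are

$$\begin{aligned}
M&:\quad 2E_{a|a}(L),\\
M\tau_1\ \text{or}\ M\tau_2&:\quad E_{a|a}(2L)+4\ln d,\\
M\tau_1\tau_2&:\quad E_\circ(2L)+8\ln d.
\end{aligned}$$

The constants cancel in $I(\tau_1:\tau_2|M)$. Its positivity and the Holevo bound give our central lattice result:

$$\boxed{\,0\le J(L)\equiv 2E_{a|a}(2L)-2E_{a|a}(L)-E_\circ(2L)\le 2s(L)\,} \tag{9}$$

It holds for every Pauli-covariant circuit and every even $L$, whether or not the circuit is critical.

### D. Finite-size corrections

The same tools show that the MIE controls all finite-size corrections. There are constants $e$ and $\sigma_{\alpha|\beta}$, with $e$ independent of the boundary conditions, such that for all even $L$

$$\big|E_{\alpha|\beta}(L)-eL-\sigma_{\alpha|\beta}\big|\le 3s(L),\qquad \big|E_\circ(2L)-2eL\big|\le 2s(L). \tag{10}$$

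The proof is in Appendix B. Thus $s=O(1/L)$ alone implies the decomposition into a bulk term, a surface term and an $O(1/L)$ correction. If $s$ decays exponentially, so do all the corrections in Eq. (10).

## III. Boundary CFT spectrum

At a conformal critical point, the scaling forms of Refs. [4,5] read

$$\begin{aligned}
E_\circ(L)&=eL-\frac{\pi v\,c_{\rm eff}}{6L}+o(1/L),\\
E_{\alpha|\beta}(L)&=eL+\sigma_{\alpha|\beta}+\frac{\pi v}{L}\Big(h_{\alpha|\beta}-\frac{c_{\rm eff}}{24}\Big)+o(1/L),\\
s(L)&=\frac{\pi v\,h_{a|b}}{L}+o(1/L).
\end{aligned} \tag{11}$$

Here $v>0$ is the anisotropy factor, $h_{\alpha|\beta}=h_{\beta|\alpha}$, and $h_{\alpha|\alpha}=0$. The free energy density of Ref. [5] is $E/(vL)$. We assume Eq. (11) for the boundary conditions that appear in each statement.

### A. Effective central charge ($c_{\rm eff}$)

Insert Eq. (11) into Eq. (9). The bulk and surface terms cancel, leaving

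$$J(L)=\frac{\pi v\,c_{\rm eff}}{L}\Big(-\frac1{24}+\frac1{12}+\frac1{12}\Big)+o(1/L)=\frac{\pi v\,c_{\rm eff}}{8L}+o(1/L). \tag{12}$$

Multiplying Eq. (9) by $L/(\pi v)$ and letting $L\to\infty$ gives $0\le c_{\rm eff}/8\le 2h_{a|b}$, which is Eq. (1).

Equation (12) also gives $c_{\rm eff}$ an operational meaning. It measures the information that two opposite seams of a ring share once the rest of the record is known. In the folded picture, $g$ is a boundary condition of the doubled circuit with $h_{g|a}=c_{\rm eff}/16$. This agrees with the Cardy–Peschel exponent at the tip of a slit [14].

### B. Boundary scaling dimensions ($h_{\alpha|\beta}$)

The combination in Eq. (7) tends to zero with $s(L)$, so its surface terms must cancel. Its $1/L$ term gives

$$h_{\alpha|\beta}+h_{\alpha'|\beta'}\le h_{\alpha|\beta'}+h_{\alpha'|\beta}\qquad(\alpha\preceq\alpha',\ \beta\preceq\beta'). \tag{13}$$

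Let $\alpha\preceq\beta\preceq\gamma$. Use Eq. (13) first with the pair $\alpha\preceq\beta$ on both edges. Then use it with $\alpha\preceq\beta$ on the left and $\beta\preceq\gamma$ on the right. The results are

$$h_{\alpha|\beta}\ge0,\qquad h_{\alpha|\beta}+h_{\beta|\gamma}\le h_{\alpha|\gamma}. \tag{14}$$

Dimensions are therefore superadditive along any chain of increasingly informative boundaries.

For arbitrary $\alpha$ and $\beta$, the pairs $a\preceq\alpha$, $a\preceq\beta$ and the pairs $\alpha\preceq b$, $\beta\preceq b$ give, respectively,

$$h_{\alpha|\beta}\le h_{a|\alpha}+h_{a|\beta},\qquad h_{\alpha|\beta}\le h_{\alpha|b}+h_{\beta|b}.$$

Add these, and apply Eq. (14) to $a\preceq\alpha\preceq b$ and to $a\preceq\beta\preceq b$. This yields $h_{\alpha|\beta}\le h_{a|b}$. The statement concerns the leading dimension for each pair of channels, and not the excited levels above it.

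Finally, Eq. (8) with $\beta=\alpha$ gives

$$0\le h_{\alpha|a}\le\tfrac12h_{a|b}\qquad(\alpha\text{ a measurement}). \tag{15}$$

Since $f$ is a measurement, this completes the derivation of Eq. (2).

### C. Circuits without Pauli covariance

Equation (1) has a second derivation that does not need Eq. (3), but uses a stronger form of conformal invariance. On the lattice we now assume only unitality, $\sum_mK_{u,m}K_{u,m}^\dagger=1$. This holds for arbitrary gates followed by projective measurements.

Let $\Omega$ be a slab of the circuit, of finite depth, acting on a maximally mixed state. Let $H(\Omega)$ be its record entropy. Let $G(\Omega)$ be $H(\Omega)$ plus the average entropy of the output state. We can enlarge the slab by bricks $\Omega_-$ before it and bricks $\Omega_+$ after it. For $\Phi=H$ or $G$, define

$$\delta^2\Phi=\Phi(\Omega_-\Omega\,\Omega_+)-\Phi(\Omega_-\Omega)-\Phi(\Omega\,\Omega_+)+\Phi(\Omega).$$

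Then, exactly,

$$\delta^2H\le0\le\delta^2G. \tag{16}$$

*Proof.* Purify the input of $\Omega$ by a reference $A$, and call the output $B$. Running $\Omega_-$ first is equivalent to applying its transposed Kraus operators to $A$. By unitality these define a measurement $\mu_-$. Running $\Omega_+$ defines a measurement $\mu_+$ on $B$ if only its outcomes are kept, and a channel $\nu_+$ if its output state is kept as well. Apply the lower bound in Eq. (7) with $a\preceq\mu_-$ on $A$. On $B$, the choice $a\preceq\mu_+$ gives the first inequality, and $\nu_+\preceq b$ gives the second. ∎

The second inequality is a form of the Schumacher–Westmoreland–Wootters bound [15].

In the replica description, $H$ and $G$ have boundary conditions $(a,a)$ and $(a,b)$ on the initial and final edges [2,3]. We assume that this boundary CFT description also holds for smoothly deformed slabs, up to terms local in the bulk or along the boundary. Such local terms cancel in $\delta^2$.

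Rescale a long slab to the isotropic strip $0<\operatorname{Im}w<\pi$. Move its edges outward by $\epsilon\phi_\pm(x)$, where $\phi_\pm\ge0$ are smooth and compactly supported. For small $\epsilon$ the edges remain spacelike, so the added regions can be built from bricks. A boundary displacement inserts the stress tensor $T$, and

$$\delta^2\Phi=-\frac{\epsilon^2}{\pi^2}\iint dx\,dx'\,\phi_-(x)\phi_+(x')\,\langle T(x)T(x'+i\pi)\rangle_{\rm conn}+O(\epsilon^3).$$

In the half plane, with BCC operators of dimension $h$ at $0$ and $\infty$, the Ward identity [16] gives

$$\langle T(z)T(z')\rangle_{\rm conn}=\frac{c}{2(z-z')^4}+\frac{2h}{zz'(z-z')^2}.$$

This is linear in $c$ and $h$, so the replica limit replaces them by $c_{\rm eff}$ and $h_{\alpha|\beta}$. Set $z=e^x$ and $z'=-e^{x'}$, and include the conformal factor $z^2z'^2$. The result is

$$\delta^2\Phi=\frac{\epsilon^2}{\pi^2}\iint dx\,dx'\,\phi_-(x)\phi_+(x')\left[\frac{h_{\alpha|\beta}}{2\cosh^2\frac{x-x'}2}-\frac{c_{\rm eff}}{32\cosh^4\frac{x-x'}2}\right]+O(\epsilon^3). \tag{17}$$

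As a check on sign and normalization, the kernel including $1/\pi^2$ integrates to $2(h_{\alpha|\beta}-c_{\rm eff}/24)/\pi^2$. This is the second derivative of the Casimir term with respect to the width, at width $\pi$.

Choose $\phi_\pm$ concentrated near the same point. The bracket then approaches $(16h_{\alpha|\beta}-c_{\rm eff})/32$. For $H$, where $h_{a|a}=0$, Eq. (16) gives $c_{\rm eff}\ge0$. For $G$ it gives $c_{\rm eff}\le16h_{a|b}$, with the same constant as before.

## IV. Measurement-only Ising model and CSS circuits

### A. Exact identities

Consider qubit circuits built from CNOT gates and projective measurements of strings of $X$ operators or strings of $Z$ operators. We call these Calderbank–Shor–Steane (CSS) circuits. They satisfy Eq. (3). Let $X$ and $Z$ also denote the boundary conditions that measure every ancilla in the corresponding basis. At every width,

$$I_{X|X}=I_{Z|Z}=s(L),\qquad I_{X|Z}=I_{Z|X}=0. \tag{18}$$

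*Proof.* All operations preserve the property that the stabilizer group is generated by $X$ strings and $Z$ strings. Up to a Pauli operator, $\psi_{\mathbf m}$ is thus the uniform superposition over a binary linear code $C$. Let $C_A$ and $C_B$ be the subcodes supported on $A$ and on $B$. The cosets of $C_A\oplus C_B$ in $C$ give a Schmidt decomposition with equal weights, so

$$S(A)=\ln\frac{|C|}{|C_A||C_B|}.$$

Measuring $Z$ on $A$, on $B$, or on both gives the entropies $\ln(|C|/|C_B|)$, $\ln(|C|/|C_A|)$ and $\ln|C|$. The mutual information therefore equals $S(A)$. A Hadamard transform gives the same result for $X$.

The product of an $X$ string on $A$ and a $Z$ string on $B$ is a stabilizer up to sign exactly when both factors are. All such expectation values therefore factorize, so the $X$ outcomes on one edge are independent of the $Z$ outcomes on the other. ∎

For the states of the MOIM, the equality of Shannon mutual information and entanglement was noted in Ref. [17]. The MIE of CSS states was studied in Ref. [18].

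Combining the four identities in Eq. (18) gives

$$2s(L)=E_{X|Z}+E_{Z|X}-E_{X|X}-E_{Z|Z}. \tag{19}$$

Measuring an incoming ancilla simply prepares the edge qubit in a random basis state. The right-hand side thus consists of record entropies of circuits that store no ancillas. At a conformal critical point, Eqs. (11) and (18) give

$$2h_{X|a}=2h_{Z|a}=h_{X|Z}=h_{a|b}. \tag{20}$$

CSS circuits therefore attain both the upper bound in Eq. (15) and the bound $h_{\alpha|\beta}\le h_{a|b}$.

### B. Dissipator scaling dimension ($h_{f|a}$)

In each period, the MOIM measures $Z_iZ_{i+1}$ with probability $1-p$ and then $X_i$ with probability $p$ [19]. Assigning the $X$ measurements to the even bricks puts it in the form of Sec. II.

In this model the boundary $X$ is the free boundary. Suppose edge qubit $0$ enters with $X_0=\xi$ and leaves with $X_0=\xi'$. If $Z_0Z_1$ is measured in between, with outcome $m$, qubit $1$ is acted on by

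$$\langle\xi'|\tfrac12(1+mZ_0Z_1)|\xi\rangle=\tfrac12\big(\delta_{\xi',\xi}+m\,\delta_{\xi',-\xi}\,Z_1\big).$$

The outcomes are uniformly distributed, and the rest of the chain receives only a known Pauli operator. If $Z_0Z_1$ is not measured, the edge qubit decouples. By Eq. (3), the free energy is that of the open chain without the edge qubit, plus a constant per period. Neither this constant nor the shift in width changes a $1/L$ amplitude.

Hence $h_{f|a}=h_{a|b}/2$. The known percolation value $h_{a|b}=\frac{\sqrt3}{4\pi}\ln2$ [19,20] then gives

$$h_{f|a}=\frac{\sqrt3}{8\pi}\ln 2 .$$

This is the value reported in Ref. [5]. There it rested on an unproved hull-counting identity and on the numerical observation that internal hulls do not contribute. Neither is needed here.

## V. Clifford and Haar random circuits

Table I compares the bounds with published data. Both ratios shown must lie in $[0,1]$, and all available values do. The Clifford transition is far from saturating either bound.

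| Circuit | $c_{\rm eff}$ | $h_{f\vert a}$ | $h_{a\vert b}$ | $c_{\rm eff}/16h_{a\vert b}$ | $2h_{f\vert a}/h_{a\vert b}$ |
|---|---|---|---|---|---|
| MOIM | $\frac{5\sqrt3}{2\pi}\ln2$ | $\frac{\sqrt3}{8\pi}\ln2$ | $\frac{\sqrt3}{4\pi}\ln2$ | $5/8$ | $1$ |
| Weakly measured Ising | 0.447(1) | — | 0.1325(2) | 0.21 | — |
| Dual Clifford | 0.349(3) | 0.029(2) | 0.519(8) | 0.042 | 0.11 |
| Clifford | 0.375(5) | 0.034(2) | 0.534(2) | 0.044 | 0.13 |
| Dual Haar | 0.24(2) | 0.05(1) | $\ge 0.10(2)$ | — | — |

*Table I. The second row uses $c_{\rm eff}$ and $c_{\rm ent}=0.795(1)$ from Ref. [7], as quoted in Ref. [8]. The other values are from Ref. [5], except for the lower bound in the last row, which is derived below.*

The Haar dissipator exponent of Ref. [5] was obtained with a dephasing edge, so strictly it is $h_{f|f_z}$. Identifying it with $h_{f|a}$ assumes that dephasing and depolarizing edges flow to the same fixed point. Without that assumption, Eqs. (14) and (15) applied to $a\preceq f_z\preceq f$ give

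$$h_{f|f_z}\le h_{f|f_z}+h_{f_z|a}\le h_{f|a}\le\tfrac12h_{a|b}. \tag{21}$$

The measured value is therefore a lower bound on the depolarizing exponent, and it implies $h_{a|b}\ge0.10(2)$. Direct fits of the Haar entanglement entropy give a value several times larger [21]. Equation (14) also shows that adding further Pauli noise to a noisy edge can never lower its exponent relative to $f$.

## VI. Conclusions

Viewed as quantum channels, the boundary conditions of a monitored circuit are partially ordered, with the dissipative and entanglement boundaries at the two extremes. Strong subadditivity turns this order into inequalities on the transfer matrix spectrum, and teleportation extends them to the ring. As a result, the single exponent $h_{a|b}$ bounds both the effective central charge and the leading BCC dimensions. Any proposed CFT for these transitions must respect these bounds.

The upper bounds in Eq. (2) are sharp. For Eq. (1), Appendix C shows that the entropy inequalities used here cannot give a constant below 16. We do not know whether a qudit circuit attains that value. Since the MOIM has $c_{\rm eff}=10h_{a|b}$, the best constant for such circuits lies between 10 and 16.

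## Appendix A: Existence of the rates

Take two independent circuits of durations $t_1$ and $t_2$, both multiples of the block lengths of the boundary channels. Replace the final measurement of the first and the initial state of the second by ancillas.

By Eq. (6), Bell measurements of these ancillas produce the circuit of duration $t_1+t_2$. Computational-basis measurements instead produce the two original circuits, with known Pauli operators on the second input. These are removed by Eq. (3). Both identifications hold up to $O(L\ln d)$ of outcome entropy and a bounded number of edge ancillas.

Keeping or discarding a register of dimension $D$ changes an entropy by at most $\ln D$. Comparing both procedures with discarding the affected ancillas gives

$$|F(t_1+t_2)-F(t_1)-F(t_2)|\le C,$$

where $C$ does not depend on $t_1$ or $t_2$. Fekete's lemma applied to $F+C$ shows that $F/t$ converges. The same argument applies to the ring.

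## Appendix B: Proof of the finite-size bounds

Place three strips of widths $x,y,z$ side by side. We apply the lower bound in Eq. (7) to the two seams, including the outputs of the outer edges in $M$.

First take outer boundaries $(a,a)$ and the pair $a\preceq g$ on both seams. Then take outer boundaries $(a,b)$, with $a\preceq g$ on the first seam and $g\preceq b$ on the second. Detached strips and Bell constants cancel, and the two choices give

$$\begin{aligned}
E_{a|a}(x+y+z)+E_{a|a}(y)&\le E_{a|a}(x+y)+E_{a|a}(y+z),\\
E_{a|b}(x+y+z)+E_{a|b}(y)&\ge E_{a|b}(x+y)+E_{a|b}(y+z).
\end{aligned}$$

So $E_{a|a}$ is concave and $E_{a|b}$ is convex on the even integers. Their difference $s$ is convex and lies in $[0,2\ln d]$. It is therefore nonincreasing, with increments tending to zero. It follows that the slopes of the two free energies converge monotonically to a common limit $e$, and that

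$$E_{a|b}(L+2)-E_{a|b}(L)\le 2e\le E_{a|a}(L+2)-E_{a|a}(L).$$

Thus $E_{a|a}-eL$ is nondecreasing and lies below the nonincreasing sequence $E_{a|b}-eL$. Call its limit $\sigma_{a|a}$. Then $\Gamma(L)=eL+\sigma_{a|a}-E_{a|a}(L)$ is nonincreasing and satisfies $0\le\Gamma(L)\le s(L)$.

For the ring, the definition of $J$ gives

$$E_\circ(2L)-2eL=2[\Gamma(L)-\Gamma(2L)]-J(L).$$

This is a difference of two numbers in $[0,2s(L)]$, which proves the second bound in Eq. (10).

For general boundaries, take two strips with $a$ on the far right. Apply Eq. (7) with $\alpha\preceq\alpha'$ on the far left edge and $a\preceq g$ on the seam. This shows that $E_{\alpha'|a}-E_{\alpha|a}$ is nonincreasing in the width.

In particular, $E_{\alpha|a}-E_{a|a}$ and $E_{b|a}-E_{\alpha|a}$ are both nonincreasing, and their sum is $s$. The first therefore converges, and it exceeds its limit by some $r_\alpha(L)\in[0,s(L)]$. The same argument for the right edge defines $r_\beta(L)\in[0,s(L)]$. From the definition of $I_{\alpha|\beta}$,

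$$E_{\alpha|\beta}(L)=eL+\sigma_{\alpha|\beta}-\Gamma+r_\alpha+r_\beta-I_{\alpha|\beta}$$

for a constant $\sigma_{\alpha|\beta}$. Equation (7) gives $0\le I_{\alpha|\beta}\le2s$, so the correction lies in $[-3s,2s]$. This proves the first bound in Eq. (10).

## Appendix C: A Gaussian entropy function with $c_{\rm eff}=16h_{a|b}$

Given Eq. (5), the upper bound in Eq. (9) is strong subadditivity with $a\preceq g$ on one seam and $g\preceq b$ on the other. We exhibit a classical model that obeys all such inequalities for discarding, gluing and keeping edges, and that saturates this one.

Take a square-lattice strip with columns $0,\dots,L$. Put independent centered Gaussian currents on its links. Their variance is $1/2$ on the vertical links of the two outer columns and $1$ elsewhere. The divergences at interior vertices form the record. Those in the outer columns form $A$ and $B$. Gluing keeps only the sum of two facing edge variables, which produces exactly the wider strip or the ring. Differential entropies obey strong subadditivity.

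The covariance matrix of the divergences is the weighted lattice Laplacian. At temporal momentum $q$, define $\theta\ge0$ by $\cosh\theta=2-\cos q$. The matrix then has off-diagonal entries $-1$ and diagonal entries $2\cosh\theta$, except for $\cosh\theta$ in the outer columns. The relevant determinants are

$$D_{a|a}=\frac{\sinh L\theta}{\sinh\theta},\quad D_{a|b}=\cosh L\theta,\quad D_{b|b}=\sinh\theta\,\sinh L\theta,\quad D_\circ=4\sinh^2\frac{L\theta}2 .$$

Each entropy rate equals $\int_{-\pi}^{\pi}\frac{dq}{4\pi}\ln D$ plus a constant per retained column. Subtracting a fixed constant for each $b$ edge makes $E_{b|b}=E_{a|a}$ and leaves every inequality unchanged. One then finds, for every $L$,

$$s(L)=\int_{-\pi}^{\pi}\frac{dq}{4\pi}\ln\coth L\theta,\qquad J(L)=2s(L).$$

Since $\theta\simeq|q|$ at small $q$, the finite-size terms follow from

$$\int_{-\infty}^{\infty}\frac{dq}{4\pi}\ln\big(1-e^{-2L|q|}\big)=-\frac{\pi}{24L},\qquad \int_{-\infty}^{\infty}\frac{dq}{4\pi}\ln\big(1+e^{-2L|q|}\big)=\frac{\pi}{48L}.$$

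Equation (11) thus holds with $v=1$, $c_{\rm eff}=1$ and $h_{a|b}=1/16$, the familiar Dirichlet–Neumann data of a free boson. Lowering the constant in Eq. (1) would require input beyond these entropy inequalities and scaling forms.
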